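\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\epsilon}{\varepsilon}

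\begin{document}

\title{Complex interpolation of three reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Banach spaces that embed in a complex interpolation space, in the sense of Lions and Favini, of three separable reflexive spaces: they are exactly the spaces with separable dual. Thus Calder\'on's reflexivity theorem does not extend from couples to triples. It fails even for three Hilbert spaces, whose interpolation space can contain a complemented copy of $c_0$, or of any $2$-convex sum of finite-dimensional spaces. The same construction gives four Hilbert spaces for which the Fernandez spaces defined by $L^p$ boundary norms are different for all $p$.
\end{abstract}

\maketitle

\section{Introduction}

The complex method of interpolation is one of the main tools for constructing Banach spaces with prescribed geometry. It attaches to a couple $(A_0,A_1)$ the space $[A_0,A_1]_\theta$ of values at $\theta$ of analytic functions on a strip, with boundary values in $A_0$ and $A_1$. Much of its usefulness comes from the properties that it preserves. Calder\'on \cite{Cal} proved that $[A_0,A_1]_\theta$ is reflexive as soon as one endpoint is, and two Hilbert spaces always give a Hilbert space; see \cite{BL} for the general theory. Weaker properties can be lost. Garling and Montgomery-Smith \cite{GM} showed this for finite cotype and the Radon--Nikod\'ym property, by producing complemented subspaces of interpolation spaces with non-reflexive endpoints.

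There are two classical ways to pass to more than two spaces. The method of Coifman, Cwikel, Rochberg, Sagher and Weiss \cite{CCRSW} keeps one complex variable and distributes the spaces along a circle. It takes Hilbert spaces to Hilbert spaces, but it depends on the arrangement, already for three Hilbert norms \cite{Qiu}. The older method of Lions \cite{Lio}, developed by Favini \cite{Fav}, involves no such choice. It places three spaces $A=(A_0,A_1,A_2)$ at the vertices of a triangle, and uses functions of two complex variables to define a space $[A]_\theta$ at each interior point $\theta$. Fernandez \cite{Fer} did the same for a square. Cwikel and Janson \cite{CJ} compared the constructions and showed that the Lions--Favini space can be strictly smaller than the one obtained from the circle.

Calder\'on's proof of reflexivity rests on a duality theorem that uses outer functions, and these are not available in two variables. This leaves the problem of whether the Lions--Favini method preserves reflexivity and, if not, which spaces it produces from reflexive ones. We know of no earlier answer, although we have not seen the problem recorded as a formal conjecture. The following theorem solves it for separable spaces.

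\begin{theorem}\label{main}
Let $\theta$ be an interior point of the triangle. A complex Banach space $E$ is isomorphic to a subspace of $[A]_\theta$ for some triple $A$ of separable reflexive spaces if and only if $E^*$ is separable. If $E$ has a shrinking basis, the subspace can be chosen to be complemented.
\end{theorem}

\noindent For example, $c_0$ and the James space occur, while $\ell_1$ never does.

The constructions use a family of analytic discs through $\theta$ whose boundaries are pairwise disjoint; see Lemma \ref{discs}. If the boundary norm were allowed to vary from point to point, one could assign a different functional to each disc and recover any separable norm at $\theta$. In the Lions--Favini method the norm is constant on each of three planes. We simulate a variable norm by passing to spaces of band-limited functions and evaluating on the diagonal. For a shrinking basis, the kernels of this simulation form a relatively weakly compact set, and the factorization theorem of Davis, Figiel, Johnson and Pe\l czy\'nski supplies the reflexive spaces; see Theorem \ref{shrinking}. Zippin's embedding theorem then covers every space with separable dual.

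For the converse we associate a representing measure with each functional on $[A]_\theta$. We prove that such a measure is weakly continuous on bounded sequences of analytic functions, in the manner of Henkin \cite{Hen}; see Proposition \ref{henkin} and Theorem \ref{separable}.

When the variable norms are Hilbertian and block diagonal, the simulation can be carried out with Hilbert spaces and with almost no loss in the constants. We call $E$ a \emph{$\lambda$-retract} of $F$ if there are operators $J:E\to F$ and $P:F\to E$ with $PJ=\id_E$ and $\|J\|\,\|P\|\le\lambda$.

\begin{theorem}\label{hilbert}
Let $Z$ be a $2$-convex sequence space and let $E_1,E_2,\dots$ be finite-dimensional normed spaces. For every interior point $\theta$ of the triangle and every $\epsilon>0$, there is a triple $H$ of separable Hilbert spaces such that $\bigl(\bigoplus_kE_k\bigr)_Z$ is a $(1+\epsilon)$-retract of $[H]_\theta$.
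\end{theorem}

\noindent This applies to $c_0$ and to $\ell_q$ for $2\le q<\infty$. So the interpolation space of three Hilbert spaces need not be reflexive and need not have finite cotype.

For the square one can replace the supremum on the boundary by an $L^p$ norm, which gives spaces $[A]_{\theta,p}$. Variants of this kind arise in the study of duality; see \cite{DGV,Pee}. For couples the exponent makes no difference. In two variables it does.

\begin{theorem}\label{exponent}
For every interior point $\theta$ of the square, there is a family $H$ of four separable Hilbert spaces such that $[H]_{\theta,p}$ contains a complemented copy of $\ell_p$ for $1\le p<\infty$, and of $c_0$ for $p=\infty$. The norms $\|\cdot\|_{\theta,p}$, $1\le p\le\infty$, are pairwise inequivalent, and the spaces with $1<p\le\infty$ are pairwise non-isomorphic.
\end{theorem}

Section 2 fixes the definitions and states the results from Banach space theory that we use. Section 3 introduces the analytic discs and proves that the dual is separable. Section 4 treats Hilbert spaces and proves Theorems \ref{hilbert} and \ref{exponent}. Section 5 completes the proof of Theorem \ref{main} and ends with a conjecture on the Hilbert case.

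\section{Preliminaries}

All spaces are complex. Let $\Pi\subset\RR^2$ be either the open triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$ or the open square $(0,1)^2$, and fix $\theta=(\theta_1,\theta_2)\in\Pi$. The letter $v$ always denotes a vertex of $\Pi$. We set
\[
\Omega=\Pi+i\RR^2,\qquad \Bb=\bigcup_v\,(v+i\RR^2).
\]
A \emph{family} $A=(A_v)$ consists of Banach spaces continuously embedded in one Hausdorff topological vector space. For the triangle we call it a \emph{triple}. The sum $\Sigma(A)=\sum_vA_v$ carries the quotient norm from the $\ell_1$-sum of the $A_v$.

\begin{definition}
Let $\Ff(A)$ be the space of bounded continuous functions $f:\overline\Omega\to\Sigma(A)$, holomorphic on $\Omega$, such that $y\mapsto f(v+iy)$ belongs to $C_0(\RR^2;A_v)$ for each $v$. Put
\[
\|f\|_\infty=\max_v\sup_{y}\|f(v+iy)\|_{A_v}.
\]
The \emph{interpolation space} is $[A]_\theta=\{f(\theta)\mid f\in\Ff(A)\}$ with the quotient norm.
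\end{definition}

The three lines theorem, applied first along the edges of $\Pi$ and then along chords, gives $\|f(z)\|_{\Sigma(A)}\le\|f\|_\infty$ on $\overline\Omega$. Hence $\Ff(A)$ and $[A]_\theta$ are Banach spaces. Vanishing at infinity is only a normalization, because one can multiply by
\begin{equation}\label{gauss}
\gamma_\delta(z)=\exp\bigl(\delta(z_1-\theta_1)^2+\delta(z_2-\theta_2)^2\bigr),\qquad\delta>0.
\end{equation}
This function equals $1$ at $\theta$, is bounded by $e^{2\delta}$ on $\overline\Omega$, and tends to $0$ at infinity. We write $\Aa$ for the algebra of bounded continuous scalar functions on $\overline\Omega$ that are holomorphic on $\Omega$.

Let $S=\{0<\re s<1\}$. For $0<t<1$, the function
\[
\tau^t(s)=\frac{e^{i\pi s}-e^{i\pi t}}{e^{i\pi s}-e^{-i\pi t}}
\]
maps $S$ conformally onto the unit disc $\DD$ and vanishes at $t$. It takes the line $\re s=1$ onto the arc $\Gamma_t=\{e^{i\alpha}\mid0<\alpha<2\pi t\}$, and the line $\re s=0$ onto the complementary open arc. Let $\sigma^t$ be its inverse, so that $\re\sigma^t$ is the harmonic measure of $\Gamma_t$. Integrals over the unit circle $\TT$ are taken with respect to normalized Haar measure.

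\begin{definition}
Let $\Pi$ be the square, and let $\mu$ be the image on $\Bb$ of the Haar measure of $\TT^2$ under $(\sigma^{\theta_1},\sigma^{\theta_2})$. For $1\le p<\infty$ put
\[
\|f\|_p^p=\sum_v\int_{v+i\RR^2}\|f(z)\|_{A_v}^p\,d\mu(z),\qquad
\|x\|_{\theta,p}=\inf\{\|f\|_p\mid f\in\Ff(A),\ f(\theta)=x\}.
\]
This is a norm on $[A]_\theta$, since $f(\theta)=\int f\,d\mu$ in $\Sigma(A)$. Its completion is denoted by $[A]_{\theta,p}$. For either choice of $\Pi$ we set $[A]_{\theta,\infty}=[A]_\theta$.
\end{definition}

A basis $(e_k)$ of $E$ is \emph{shrinking} if, for every $\xi\in E^*$, the norm of $\xi$ on the span of $\{e_k\mid k>l\}$ tends to $0$ as $l\to\infty$. By a \emph{$2$-convex sequence space} we mean a space $Z$ with a normalized $1$-unconditional basis such that
\[
\bigl\|(|s|^2+|t|^2)^{1/2}\bigr\|^2\le\|s\|^2+\|t\|^2\qquad(s,t\in Z).
\]
The space $(\bigoplus_kE_k)_Z$ is the completion of the finitely supported sequences $(x_k)$, $x_k\in E_k$, for the norm $\|(\|x_k\|)_k\|_Z$.

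We use the following two theorems.

\begin{theorem}[Davis--Figiel--Johnson--Pe\l czy\'nski \cite{DFJP}]\label{dfjp}
If $W$ is a relatively weakly compact subset of a Banach space $Y$, then there is a reflexive Banach space, continuously embedded in $Y$, whose unit ball contains $W$.
\end{theorem}

\noindent If $Y$ is separable, so is this reflexive space, because its dual contains a countable set that separates points.

\begin{theorem}[Zippin \cite{Zip}]\label{zippin}
Every Banach space with separable dual is isomorphic to a subspace of a space with a shrinking basis.
\end{theorem}

\noindent The complex case follows from the real one, since a complex space embeds in the complexification of its underlying real space. We also recall the space-filling argument from the proof of the Banach--Mazur theorem.

\begin{lemma}\label{peano}
Let $\Kk$ be a nonempty compact convex metrizable subset of a locally convex space, and let $I\subset\TT$ contain a nondegenerate arc. Then there is a continuous map $\TT\to\Kk$ which takes $I$ onto $\Kk$.
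\end{lemma}

\begin{proof}
Map a Cantor set in $I$ continuously onto $\Kk$, and extend affinely in the angle over each complementary arc.
\end{proof}

\section{Tube domains}

Write $\tau_j(z)=\tau^{\theta_j}(z_j)$ for $j=1,2$. These functions belong to $\Aa$, and $(\tau_1,\tau_2)$ is a homeomorphism of $\Bb$ onto an open subset of $\TT^2$. Define
\[
\rho=\tau_2/\tau_1:\Bb\longrightarrow\TT,\qquad
\varphi_a(\zeta)=\bigl(\sigma^{\theta_1}(\zeta),\sigma^{\theta_2}(a\zeta)\bigr)\quad(a\in\TT).
\]
The function $\rho$ is uniformly continuous on each plane $v+i\RR^2$, because $\tau^t$ has limits at both ends of each boundary line. Set $I=\TT$ for the square, and
\[
I=\{e^{-i\alpha}\mid2\pi\theta_1\le\alpha\le2\pi(1-\theta_2)\}
\]
for the triangle. The latter is a nondegenerate arc, as $\theta_1+\theta_2<1$.

\begin{lemma}\label{discs}
Let $a\in I$. Then $\varphi_a(\DD)\subset\Omega$ and $\varphi_a(0)=\theta$. For all but at most four $\zeta\in\TT$ we have $\varphi_a(\zeta)\in\Bb$ and $\rho(\varphi_a(\zeta))=a$. Moreover, if $V$ is a finite-dimensional space with a seminorm $|\cdot|$ and $g\in\Aa\otimes V$, then
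\begin{equation}\label{mean}
|g(\theta)|^p\le\int_\TT|g(\varphi_a(\zeta))|^p\,d\zeta\qquad(1\le p<\infty).
\end{equation}
\end{lemma}

\begin{proof}
For the square the assertions on $\varphi_a$ follow from the definitions. For the triangle, the condition $a\in I$ says that $\Gamma_{\theta_1}$ and $a^{-1}\Gamma_{\theta_2}$ are disjoint. Hence the boundary values avoid the plane $(1,1)+i\RR^2$. Also $\re(z_1+z_2)\circ\varphi_a$ is the harmonic measure of a set of measure $\theta_1+\theta_2<1$, so it is less than $1$ on $\DD$. In both cases $g\circ\varphi_a$ is bounded and holomorphic. Its value at $0$ is the mean of its boundary values, which gives \eqref{mean}.
\end{proof}

In the rest of this section $\Pi$ is the triangle. Put $z_0=1-z_1-z_2$, $\theta_0=1-\theta_1-\theta_2$ and $\tau_0(z)=\tau^{\theta_0}(z_0)$.

\begin{definition}
A sequence in $\Aa$ is \emph{null} if it is uniformly bounded and tends to $0$ at each point of $\Omega$. We use the same word for uniformly bounded sequences of continuous functions on $\overline S$ that are holomorphic and tend to $0$ on $S$. A \emph{representing measure} is a Borel probability measure $\nu$ on $\Bb$ with $\int u\,d\nu=u(\theta)$ for all $u\in\Aa$.
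\end{definition}

\begin{lemma}\label{division}
Every null sequence $(u_n)$ in $\Aa$ can be written as
\[
u_n(z)=\tau_1(z)u_n'(z)+a_n(z_2)+b_n(z_0),
\]
where $(u_n')$ is null in $\Aa$, and $(a_n)$, $(b_n)$ are null on $\overline S$.
\end{lemma}

\begin{proof}
Put $\ell=1-\theta_1$ and $r_n(s)=u_n(\theta_1,s)$ for $0\le\re s\le\ell$. For $0<c<\ell$ and $\re s\ne c$, set
\[
C_n^c(s)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{r_n(w)e^{(w-s)^2}}{w-s}\,dw.
\]
These functions tend to $0$ by dominated convergence. They are uniformly bounded where $|\re s|\le1$ and $|\re s-c|\ge\ell/4$. Take $c=\ell/4$ and $c'=3\ell/4$. Cauchy's formula gives $r_n=C_n^{c'}-C_n^c$ between the two lines, so the definitions
\[
a_n=\begin{cases}r_n-C_n^{c'},&0\le\re s<c',\\-C_n^c,&c<\re s\le1,\end{cases}
\qquad
\tilde b_n=\begin{cases}C_n^{c'},&\ell-1\le\re s<c',\\r_n+C_n^c,&c<\re s\le\ell\end{cases}
\]
are consistent, and $r_n=a_n+\tilde b_n$. Using the upper formulas for $\re s\le\ell/2$ and the lower ones otherwise, we see that $a_n$ and $b_n(s)=\tilde b_n(\ell-s)$ are null on $\overline S$. Thus
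\[
d_n(z)=u_n(z)-a_n(z_2)-b_n(z_0)
\]
is a null sequence that vanishes on $\{z_1=\theta_1\}$.

It remains to divide by $\tau_1$. Put $\eta=\min(\theta_1,\ell)/10$. Where $|z_1-\theta_1|\ge\eta$, the function $|\tau_1|$ is bounded below. If $z\in\overline\Omega$ and $|z_1-\theta_1|<\eta$, then $\re z_0>2\ell/5$ or $\re z_2>2\ell/5$. Set $z(w)=(w,z_2)$ in the first case and $z(w)=(w,z_1+z_2-w)$ in the second. Then $z(w)\in\overline\Omega$ for $|w-\theta_1|\le2\eta$. The function $d_n(z(w))$ is holomorphic inside this disc, being the uniform limit of $d_n((1-t)z(w)+t\theta)$ as $t\downarrow0$, and it vanishes at $w=\theta_1$. Hence $u_n'=d_n/\tau_1$ satisfies
\[
u_n'(z)=\frac1{2\pi i}\int_{|w-\theta_1|=2\eta}\frac{d_n(z(w))}{\tau^{\theta_1}(w)\,(w-z_1)}\,dw.
\]
This formula extends $u_n'$ continuously across $\{z_1=\theta_1\}$ and shows that $(u_n')$ is null.
\end{proof}

The next statement is the analogue, for our domain, of Henkin's theorem on the ball; see \cite{Hen} and \cite[Chapter 9]{Rud}. The corresponding result for polydiscs is due to Bekken.

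\begin{proposition}\label{henkin}
If $\nu$ is a representing measure, then every null sequence in $\Aa$ tends to $0$ in the weak$^*$ topology of $L^\infty(\nu)$.
\end{proposition}

\begin{proof}
Let $\Mm$ be the set of $\phi\in L^1(\nu)$ such that $\int u_n\phi\,d\nu\to0$ for every null sequence. It is a closed subspace, it contains $1$, and it is stable under multiplication by $\tau_1$ and $\tau_2$.

For $j=0,1,2$ we have $\int\tau_j^k\,d\nu=0$ for all $k\ge1$, so the image of $\nu$ under $\tau_j$ is Haar measure. If $(a_n)$ is null on $\overline S$, then $a_n\circ\sigma^{\theta_j}$ is bounded in $H^\infty(\DD)$ and each of its Fourier coefficients tends to $0$. It therefore tends to $0$ weak$^*$ in $L^\infty(\TT)$. Since the image of $\phi\nu$ under $\tau_j$ is absolutely continuous, we obtain
\begin{equation}\label{marginal}
\int a_n(z_j)\,\phi\,d\nu\longrightarrow0\qquad\text{for every }\phi\in L^1(\nu).
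\end{equation}

Now let $\phi\in\Mm$ and let $(u_n)$ be null. By Lemma \ref{division} and \eqref{marginal},
\[
\int u_n\,\tau_1^{-1}\phi\,d\nu=\int u_n'\,\phi\,d\nu+\int\bigl(a_n(z_2)+b_n(z_0)\bigr)\tau_1^{-1}\phi\,d\nu\longrightarrow0.
\]
So $\Mm$ is stable under multiplication by $\tau_1^{-1}$, and by symmetry under multiplication by $\tau_2^{-1}$. It thus contains all trigonometric polynomials in $(\tau_1,\tau_2)$, and these are dense in $L^1(\nu)$.
\end{proof}

\begin{theorem}\label{separable}
If $A$ is a triple of separable reflexive spaces, then $[A]_\theta$ has separable dual.
\end{theorem}

\begin{proof}
The space $\Sigma(A)$ is separable and reflexive, so its dual is separable. Let $\Lambda_1,\Lambda_2,\dots$ enumerate the functionals $f\mapsto\xi(f(z))$ on $\Ff(A)$, where $\xi$ and $z$ run over countable dense subsets of $\Sigma(A)^*$ and $\Omega$. For $\psi\in[A]_\theta^*$ put $\Psi(f)=\psi(f(\theta))$. The map $\psi\mapsto\Psi$ is an isometry, so it suffices to show that $\Psi$ lies in the closed span of the $\Lambda_n$. We may assume that $\|\psi\|=1$.

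Extend $\Psi$ with the same norm to the $\ell_\infty$-sum of the spaces $C_0(\RR^2;A_v)$. The dual of $C_0(\RR^2;A_v)$ consists of the $A_v^*$-valued measures of bounded variation, and these have densities with respect to their variation because $A_v^*$ is reflexive; see \cite{DU}. Hence
\[
\Psi(f)=\int_\Bb\langle g,f\rangle\,d\nu,
\]
where $\nu$ is a probability measure, and $g$ is strongly measurable with values in the unit sphere of $A_v^*$ on the plane $v+i\RR^2$.

Choose $h_k$ in the unit ball of $\Ff(A)$ with $\Psi(h_k)\to1$. The functions $\langle g,h_k\rangle$ have modulus at most $1$ and their integrals tend to $1$, so they tend to $1$ in $L^2(\nu)$. For $u\in\Aa$ it follows that
\[
\int u\,d\nu=\lim_k\Psi(uh_k)=\lim_ku(\theta)\Psi(h_k)=u(\theta).
\]
Thus $\nu$ is a representing measure.

Suppose that $\Psi$ has distance $\delta>0$ from the span of the $\Lambda_n$. Its norm on $\bigcap_{j\le n}\ker\Lambda_j$ is then at least $\delta$. So there are $f_n$ in the unit ball with $\Lambda_j(f_n)=0$ for $j\le n$ and $|\Psi(f_n)|\ge\delta/2$. By density and Montel's theorem, $(\xi\circ f_n)$ is null for every $\xi\in\Sigma(A)^*$. Proposition \ref{henkin} gives
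\[
\int_{v+i\RR^2}\phi\,\xi(f_n)\,d\nu\longrightarrow0\qquad\bigl(\phi\in L^1(\nu),\ \xi\in\Sigma(A)^*\bigr).
\]
The restrictions of the $\xi$ are dense in $A_v^*$, because $A_v$ is reflexive and injects into $\Sigma(A)$. Hence, on each plane, $g$ is an $L^1(\nu)$-limit of finite sums of functions $\phi\,\xi$. We conclude that $\Psi(f_n)\to0$, a contradiction.
\end{proof}

\section{Hilbert families}

In this section $\Pi$ is again the triangle or the square. For $N>0$ and a finite-dimensional space $V$, let $X=L^2([0,N]^2;V)$ with the probability measure $N^{-2}dm$. For $z\in\CC^2$ define $K(z):V\to X$ and $R(z):X\to V$ by
\begin{equation}\label{kernels}
(K(z)x)(m)=e^{-m\cdot z}x,\qquad R(z)h=\frac1{N^2}\int_{[0,N]^2}e^{m\cdot z}h(m)\,dm.
\end{equation}
Both depend holomorphically on $z$ and are bounded on $\overline\Omega$. We have $R(z)K(z)=\id_V$ and
\begin{equation}\label{dirichlet}
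R(v+iy)K(v+iy')=D\bigl(N(y-y')\bigr)\id_V,\qquad D(t)=\int_{[0,1]^2}e^{im\cdot t}\,dm.
\end{equation}

The next lemma replaces a variable norm by constant ones. Its proof is the Fej\'er kernel estimate familiar from the theory of Toeplitz forms.

\begin{lemma}\label{freeze}
Let $(|\cdot|_a)_{a\in\TT}$ be a continuous family of Hilbert norms on $V$, and let $\epsilon>0$. For $N$ large enough, there are equivalent Hilbert norms $\|\cdot\|_v$ on $X$ such that
\[
\|K(z)x\|_v\le(1+\epsilon)|x|_{\rho(z)},\qquad|R(z)h|_{\rho(z)}\le(1+\epsilon)\|h\|_v
\]
for all $z\in v+i\RR^2$, $x\in V$ and $h\in X$.
\end{lemma}

\begin{proof}
Fix $v$. Abbreviate $|\cdot|_{\rho(v+iy)}$ to $|\cdot|_y$, and denote the dual norm by $|\cdot|_{y,*}$. Put
\[
\|h\|_v^2=\Bigl(\frac N{2\pi}\Bigr)^2\int_{\RR^2}|R(v+iy)h|_y^2\,dy.
\]
The norms $|\cdot|_y$ are uniformly equivalent, so this is an equivalent norm on $X$ by Plancherel's theorem. The same theorem shows that $F_N(y)=(N/2\pi)^2|D(Ny)|^2$ has integral $1$, and that
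\[
R(v+iy')h=\Bigl(\frac N{2\pi}\Bigr)^2\int_{\RR^2}D\bigl(N(y'-y)\bigr)\,R(v+iy)h\,dy.
\]
From \eqref{dirichlet} and the Cauchy--Schwarz inequality we obtain, for $\xi\in V^*$,
\begin{align*}
\|K(v+iy')x\|_v^2&=\int F_N(y-y')\,|x|_y^2\,dy,\\
|\xi(R(v+iy')h)|^2&\le\|h\|_v^2\int F_N(y-y')\,|\xi|_{y,*}^2\,dy.
\end{align*}
The Gram matrices of $|\cdot|_y$ and $|\cdot|_{y,*}$ are bounded, bounded below, and uniformly continuous in $y$. Since $F_N(y)=N^2F_1(Ny)$ is an approximate identity, for large $N$ the two integrals are at most $(1+\epsilon)^2|x|_{y'}^2$ and $(1+\epsilon)^2|\xi|_{y',*}^2$, for all $x$, $\xi$ and $y'$. This proves both inequalities.
\end{proof}

Now let $V_1,V_2,\dots$ be finite-dimensional spaces, each with a continuous family of Hilbert norms $(|\cdot|_{k,a})_{a\in\TT}$. For a finitely supported sequence $x=(x_k)$ with $x_k\in V_k$, set
\[
|x|_a=\Bigl(\sum_k|x_k|_{k,a}^2\Bigr)^{1/2},\qquad\|x\|_{G_p}=\bigl\|a\mapsto|x|_a\bigr\|_{L^p(\TT)},
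\]
and let $G_p$ be the completion. For the square we allow $1\le p\le\infty$. For the triangle we take $p=\infty$ and assume that
\begin{equation}\label{attained}
\max_{a\in I}|x|_a=\max_{a\in\TT}|x|_a\qquad\text{for every finitely supported }x.
\end{equation}

\begin{proposition}\label{retract}
For every $\epsilon>0$ there is a family $H$ of separable Hilbert spaces with operators
\[
G_p\xrightarrow{\ J\ }[H]_{\theta,p}\xrightarrow{\ P\ }G_p
\]
of norm at most $1+\epsilon$ such that $PJ=\id$. The family $H$, and the values of $J$ on finitely supported sequences, do not depend on $p$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{freeze} to each $V_k$, obtaining $X_k$, $K_k$, $R_k$ and norms $\|\cdot\|_{k,v}$. Let $H_v\subset\prod_kX_k$ be the $\ell_2$-sum of the spaces $(X_k,\|\cdot\|_{k,v})$. Each coordinate map $\Sigma(H)\to X_k$ is bounded.

For finitely supported $x$, put $Jx=(K_k(\theta)x_k)_k$. The function $f(z)=\gamma_\delta(z)(K_k(z)x_k)_k$ belongs to $\Ff(H)$, takes the value $Jx$ at $\theta$, and satisfies
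\[
\|f(z)\|_{H_v}\le e^{2\delta}(1+\epsilon)|x|_{\rho(z)}\qquad(z\in v+i\RR^2).
\]
For the square, the image of $\mu$ under $\rho$ is Haar measure. Letting $\delta\to0$, we get $\|J\|\le1+\epsilon$ in all cases.

Conversely, let $f=(f_k)\in\Ff(H)$ and put $g_k(z)=R_k(z)f_k(z)$, so that $g_k\in\Aa\otimes V_k$. For a finite set $F\subset\NN$, let $f_F$ and $g_F$ be the corresponding truncations. Lemma \ref{freeze} gives
\[
|g_F(z)|_{\rho(z)}\le(1+\epsilon)\|f_F(z)\|_{H_v}\qquad(z\in v+i\RR^2).
\]
Apply \eqref{mean} to $g_F$ with the norm $|\cdot|_a$, recalling that $\rho=a$ on the boundary of $\varphi_a$. If $p<\infty$, integrate over $a$ and note that $\mu$ is the image of Haar measure under $(a,\zeta)\mapsto\varphi_a(\zeta)$. If $p=\infty$, use \eqref{mean} with exponent $1$, take the maximum over $a\in I$, and apply \eqref{attained}. In each case
\begin{equation}\label{truncation}
\|g_F(\theta)\|_{G_p}\le(1+\epsilon)\|f_F\|_p\le(1+\epsilon)\|f\|_p.
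\end{equation}
The set $f(v+i\RR^2)$ is relatively compact in $H_v$, so $\|f_F\|_\infty\to0$ as $\min F\to\infty$. By \eqref{truncation}, for $h=f(\theta)$ the series $Ph=\sum_kR_k(\theta)h_k$ converges in $G_p$, and $\|Ph\|\le(1+\epsilon)\|h\|_{\theta,p}$. So $P$ extends to $[H]_{\theta,p}$. Finally $PJ=\id$, because $R_k(\theta)K_k(\theta)=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Since $Z$ is $2$-convex, $t\mapsto\|\,|t|^{1/2}\|_Z^2$ is a lattice norm on finitely supported real sequences. Let $B\subset[0,1]^\NN$ be the positive part of its dual unit ball, and let $B_k$ be the unit ball of $E_k^*$. The norm of a finitely supported vector of $E=(\bigoplus_kE_k)_Z$ is given by
\[
\|x\|_E^2=\max\Bigl\{\sum_kw_k|\xi_k(x_k)|^2\ \Big|\ (w,(\xi_k))\in\Kk\Bigr\},\qquad\Kk=B\times\prod_kB_k.
\]
By Lemma \ref{peano} there is a continuous map $a\mapsto(w(a),(\xi_{k,a}))$ from $\TT$ to $\Kk$ which takes $I$ onto $\Kk$. Let $\delta>0$, choose Hilbert norms $|\cdot|_k\le\|\cdot\|_{E_k}$, and define on $V_k=E_k$
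\[
|x_k|_{k,a}^2=w_k(a)|\xi_{k,a}(x_k)|^2+2^{-k}\delta\,|x_k|_k^2.
\]
Then \eqref{attained} holds, and $\|x\|_E^2\le\|x\|_{G_\infty}^2\le(1+\delta)\|x\|_E^2$. By Proposition \ref{retract}, applied with $\delta$ in place of $\epsilon$, the space $E$ is a $(1+\delta)^{5/2}$-retract of $[H]_\theta$. It remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Choose nonzero continuous functions $b_k\ge0$ on $\TT$ with disjoint supports, and put $\beta_{k,p}=\|b_k\|_{L^p}$. Take $V_k=\CC$ and
\[
|x_k|_{k,a}=\bigl(b_k(a)+2^{-k}\beta_{k,1}\bigr)|x_k|.
\]
As $\beta_{k,1}\le\beta_{k,p}$, we have
\[
\|(\beta_{k,p}x_k)_k\|_{\ell_p}\le\|x\|_{G_p}\le2\,\|(\beta_{k,p}x_k)_k\|_{\ell_p}.
\]
So $G_p\cong\ell_p$ for $p<\infty$ and $G_\infty\cong c_0$. Proposition \ref{retract} gives the complemented copies.

Let $p<q$, and let $e_k$ be the unit vectors. Up to a constant, $\|Je_k\|_{\theta,p}/\|Je_k\|_{\theta,q}$ is at most
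\[
\beta_{k,p}/\beta_{k,q}\le|\operatorname{supp}b_k|^{1/p-1/q},
\]
which tends to $0$. Hence the two norms are inequivalent.

For $1<p<\infty$, the space $[H]_{\theta,p}$ is by definition a quotient of a subspace of $L^p(\mu;\ell_2)$, and the latter embeds in $L^p$. The moduli of smoothness and convexity of $L^p$ have power types $\min(p,2)$ and $\max(p,2)$. These pass to subspaces and quotients, so $[H]_{\theta,p}$ has type $\min(p,2)$ and cotype $\max(p,2)$; see \cite[Section 1.e]{LT}. Let $1<p<q\le\infty$. If $q>2$, then $G_q$ does not have cotype $\max(p,2)$ and cannot embed in $[H]_{\theta,p}$. If $q\le2$, then $G_p$ does not have type $q$ and cannot embed in $[H]_{\theta,q}$. In both cases the two spaces are not isomorphic.
\end{proof}

\section{Reflexive families}

Let $\Pi$ be the triangle, and let $E$ have a normalized shrinking basis $(e_k)$ with basis constant $C$. We write $x=\sum_kx_ke_k$, so that $|x_k|\le2C\|x\|$. By Lemma \ref{peano} there is a weak$^*$ continuous map $a\mapsto\xi_a$ from $\TT$ to the unit ball of $E^*$ which takes $I$ onto that ball. For $z\in\Bb$ set
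\[
c_k(z)=\xi_{\rho(z)}(e_k).
\]
Each $c_k$ is bounded and uniformly continuous on every plane, and $D$ vanishes at infinity. We can therefore choose numbers $N_k\ge1$ with $N_{k+1}\ge2N_k$ such that
\begin{equation}\label{scales}
|c_k(v+iy)-c_k(v+iy')|\,\bigl|D\bigl(N_k(y-y')\bigr)\bigr|\le2^{-k}\qquad\text{for all }v,y,y'.
\end{equation}
Let $X_k$, $K_k$, $R_k$ be given by \eqref{kernels} with $V=\CC$ and $N=N_k$. For finitely supported $x\in E$ we now write $K(z)x=(K_k(z)x_k)_k$.

With the maximum norm on $\RR^2$, we have $|D(t)-1|\le2|t|$ and $|D(t)|\le2/|t|$. Thus
\begin{equation}\label{geometric}
\sum_{N_k|t|\le1}|D(N_kt)-1|\le4,\qquad\sum_{N_k|t|>1}|D(N_kt)|\le4.
\end{equation}
Comparison with a basis projection gives
\begin{equation}\label{multiplier}
\Bigl\|\sum_{k\le n}D(N_kt)x_ke_k\Bigr\|\le17C\|x\|\qquad(n\in\NN,\ t\in\RR^2,\ x\in E).
\end{equation}

\begin{definition}
Let $L_v$ be the space of $h\in\prod_kX_k$ for which
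\[
\|h\|_{L_v}=\sum_k2^{-k}\|e^{m\cdot v}h_k\|_{X_k}<\infty.
\]
Let $Y_v$ consist of those $h\in L_v$ for which the partial sums
\[
(T_vh)(n,y)=\sum_{k\le n}c_k(v+iy)\,R_k(v+iy)h_k
\]
converge uniformly in $y\in\RR^2$. Each term belongs to $C_0(\RR^2)$, so $T_vh\in C_0(\overline\NN\times\RR^2)$, where $\overline\NN=\NN\cup\{\infty\}$. We put $\|h\|_{Y_v}=\|h\|_{L_v}+\|T_vh\|_\infty$.
\end{definition}

For finite $n$, the function $(T_vh)(n,\cdot)$ depends continuously on $h\in L_v$. Hence $h\mapsto(h,T_vh)$ identifies $Y_v$ with a closed subspace of $L_v\oplus C_0(\overline\NN\times\RR^2)$. In particular, $Y_v$ is a separable Banach space, and it contains each $X_k$ continuously.

\begin{lemma}\label{compact}
The set
\[
W_v=\{K(z)x\mid z\in v+i\RR^2,\ x\text{ finitely supported},\ \|x\|\le1\}
\]
is relatively weakly compact in $Y_v$.
\end{lemma}

\begin{proof}
It suffices to treat the images in $L_v$ and in $C_0(\overline\NN\times\RR^2)$ separately. For $h\in W_v$ we have $\|e^{m\cdot v}h_k\|_{X_k}=|x_k|\le2C$. So $W_v$ is bounded in the Hilbert space with squared norm $\sum_k2^{-k}\|e^{m\cdot v}h_k\|^2_{X_k}$, which embeds continuously in $L_v$. This settles the first image.

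For the second, consider a sequence $\Phi_j=T_vK(v+iy^j)x^j$, that is,
\[
\Phi_j(n,y)=\sum_{k\le n}x_k^j\,c_k(v+iy)\,D\bigl(N_k(y-y^j)\bigr).
\]
It is bounded by \eqref{multiplier}. By dominated convergence and the Eberlein--\v Smulian theorem, we need only find a subsequence converging pointwise to an element of $C_0(\overline\NN\times\RR^2)$. If $|y^j|\to\infty$ along a subsequence, then
\[
|\Phi_j(n,y)|\le\frac{4C}{|y-y^j|}\sum_k\frac1{N_k}\longrightarrow0
\]
along it. Otherwise we may assume that $y^j\to y^*$ and that $x_k^j\to x_k^*$ for each $k$.

Let $\epsilon_l(y)$ be the norm of $\xi_{\rho(v+iy)}$ on the span of $\{e_k\mid k>l\}$. Since the basis is shrinking, $\epsilon_l(y)\to0$ for each $y$. By \eqref{multiplier},
\begin{equation}\label{tail}
\Bigl|\sum_{l<k\le n}x_k^j\,c_k(v+iy)\,D(N_kt)\Bigr|\le34C\,\epsilon_l(y)
\end{equation}
for all $j$, $t$ and $l<n<\infty$. Letting $j\to\infty$, we get the same bound with $x_k^*$ in place of $x_k^j$. It follows that $\Phi_j$ converges at every point, including those with $n=\infty$, to
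\[
\Phi(n,y)=\sum_{k\le n}x_k^*\,c_k(v+iy)\,D\bigl(N_k(y-y^*)\bigr).
\]
Now replace $c_k(v+iy)$ by $c_k(v+iy^*)$ using \eqref{scales}, and apply \eqref{tail} at the single point $y^*$. This gives
\[
\sup_y|\Phi(n,y)-\Phi(l,y)|\le2C\cdot2^{-l}+34C\,\epsilon_l(y^*)\qquad(l<n).
\]
So the series defining $\Phi$ converges uniformly. Its terms lie in $C_0(\RR^2)$, and therefore $\Phi\in C_0(\overline\NN\times\RR^2)$.
\end{proof}

\begin{theorem}\label{shrinking}
There is a triple $A$ of separable reflexive spaces such that $E$ is isomorphic to a complemented subspace of $[A]_\theta$.
\end{theorem}

\begin{proof}
For each $k$, add to $W_v$ a ball about $0$ in $X_k$ whose elements have norm at most $1/k$ in $Y_v$. Since the $X_k$ are Hilbert spaces, Lemma \ref{compact} shows that the enlarged set is still relatively weakly compact. Theorem \ref{dfjp} gives separable reflexive spaces $A_v\subset Y_v$ whose unit balls contain $W_v$, and which contain each $X_k$ continuously. They form a triple inside $\prod_kX_k$. Let $M$ bound the norms of the inclusions $A_v\to Y_v$.

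For finitely supported $x$, the function $\gamma_\delta(z)K(z)x$ takes its values in a finite sum of the $X_k$. It belongs to $\Ff(A)$ and has norm at most $e^{2\delta}\|x\|$. So $Jx=K(\theta)x$ extends to a contraction $J:E\to[A]_\theta$.

Conversely, let $f=(f_k)\in\Ff(A)$ and define
\[
g_n(z)=\sum_{k\le n}\bigl(R_k(z)f_k(z)\bigr)e_k,\qquad g_0=0.
\]
The coefficients of $g_n$ belong to $\Aa$. If $z=v+iy$ and $\rho(z)=a$, then
\[
\xi_a(g_n(z))=(T_vf(z))(n,y),
\]
where the right side is read as $0$ for $n=0$. Apply \eqref{mean} to $g_n-g_l$ with the seminorm $|\xi_a(\cdot)|$, and take the supremum over $a\in I$. Since the $\xi_a$ fill the unit ball of $E^*$, we obtain
\begin{equation}\label{projection}
\|g_n(\theta)-g_l(\theta)\|_E\le\max_v\ \sup_{h\in f(v+i\RR^2)}\ \sup_y\,\bigl|(T_vh)(n,y)-(T_vh)(l,y)\bigr|.
\end{equation}
Taking $l=0$ gives $\|g_n(\theta)\|_E\le M\|f\|_\infty$. The set $f(v+i\RR^2)$ is relatively compact in $A_v$, hence in $Y_v$. So the right side of \eqref{projection} tends to $0$ as $l,n\to\infty$. Thus
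\[
Ph=\sum_k\bigl(R_k(\theta)h_k\bigr)e_k
\]
converges for every $h\in[A]_\theta$ and defines an operator of norm at most $M$. As before, $PJ=\id_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $E$ embeds in $[A]_\theta$, then $E^*$ is isomorphic to a quotient of $[A]_\theta^*$, which is separable by Theorem \ref{separable}. If $E^*$ is separable, then $E$ embeds in a space with a shrinking basis by Theorem \ref{zippin}, and Theorem \ref{shrinking} applies to that space. The last assertion is Theorem \ref{shrinking} itself.
\end{proof}

We do not obtain a complete description of the subspaces that arise from Hilbert triples. By Theorems \ref{hilbert} and \ref{separable}, the spaces $c_0$ and $\ell_q$ with $2\le q<\infty$ arise and $\ell_1$ does not. We expect the remaining exponents to behave like $q=1$.

\begin{conjecture}\label{conj}
If $H$ is a triple of Hilbert spaces and $1<q<2$, then $\ell_q$ does not embed in $[H]_\theta$.
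\end{conjecture}

\begin{remark}
Type and cotype cannot decide Conjecture \ref{conj}. Indeed, Theorem \ref{hilbert} with $Z=\ell_2$ and $E_k=\ell_q^k$ gives a single Hilbert triple whose interpolation space contains all the $\ell_q^k$ as uniformly complemented subspaces. Nor can reflexivity of the endpoints suffice, since Theorem \ref{shrinking} realizes $\ell_q$ for every $1<q<\infty$.
\end{remark}

\end{document}
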